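\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title[Roots of unity and gluings]
{Roots of unity and gluings of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiplicity of the cyclotomic polynomial $\Phi_d$ in the
polynomial of an arbitrary numerical semigroup, where $d>1$ is any common
multiple of the minimal generators. It is one less than the number of components
of a graph on the generators, and these components exhibit the semigroup as a
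gluing. For the proof we show that the variances of the Ap\'ery sets are ghost
components of a nonnegative necklace vector. As an application, we prove the
conjecture of Ciolan, Garc\'ia-S\'anchez and Moree (SIAM J. Discrete Math. 30
(2016), 650--668), that a cyclotomic numerical semigroup is a complete
intersection, whenever the orders of the roots are closed under least common
multiples. The general conjecture is not settled here. Finally, we classify
these semigroups by depth and height.
\end{abstract}

\maketitle

\section{Introduction}

Cyclotomic numerical semigroups were introduced by Ciolan, Garc\'ia-S\'anchez and
Moree in \cite{CGM}. To a numerical semigroup $S$ one attaches the polynomial
$$P_S(t)=(1-t)\sum_{s\in S}t^s ,$$
and $S$ is called {\it cyclotomic} if all roots of $P_S$ are roots of unity. The
basic example is the semigroup generated by two distinct primes $p$ and $q$, whose
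polynomial is $\Phi_{pq}$ (\cite{Mo}). More generally, every complete intersection
is cyclotomic, and it was conjectured in \cite{CGM} that the converse holds.

By a theorem of Delorme (\cite{De}), the complete intersections are the semigroups
obtained from $\N$ by repeated gluing. The polynomial of a gluing factors in terms
of the polynomials of the pieces (\cite{AGO,CGM}). Hence the conjecture asks one
to recover a gluing from the position of the roots.

In \cite{CGM}, the conjecture was proved for semigroups with at most three
generators and checked for Frobenius numbers up to $70$. The authors also proposed
to classify cyclotomic semigroups by their {\it depth} and {\it height}, the least
$d$ and $h$ such that $P_S$ divides $(t^d-1)^h$. They treated the depths $pqr$ and
$p^nq$ in height one. Later, Borz\`i, Herrera-Poyatos and Moree (\cite{BHM}) proved
the conjecture when $P_S$ has at most two irreducible factors. In \cite{CGHM}, it
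was proved when the non-generators occurring in the Euler product of the Hilbert
series are totally ordered by the order of the semigroup. Recently, the case of
four generators was settled in \cite{X} and in \cite{Four}.

In this paper we prove the conjecture under a hypothesis of a different kind,
namely that the set of orders of the roots of $P_S$ is closed under least common
multiples. No bound is placed on the number of generators, on the number of
irreducible factors, or on the number of primes dividing the depth. We do not
obtain the conjecture in general; Remark \ref{limit} says where the method stops.

This result comes from a theorem about all numerical semigroups, cyclotomic or
not. Let $d>1$ be a common multiple of the minimal generators of $S$, and join two
generators when their least common multiple is smaller than $d$. We show that
$$\text{multiplicity of $\Phi_d$ in $P_S$}\;=\;
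\text{number of connected components}-1 .$$
Thus a single root of order $d$ already forces $S$ to be a gluing.

The essential step is to prove that $P_S$ has no root of order $d$ when the graph
is connected. For this we use the ghost map of the necklace ring (\cite{MR,DS}).
The squared absolute values of the Hilbert series at roots of unity form a
nonnegative necklace vector. Its $j$-th ghost component is $j^2$ plus a constant
whenever $j\in S$. In general too few ghost components are known for M\"obius
inversion to apply. However, the spanning tree inequality of Hunter and Worsley
(\cite{Hu,Wo}) needs only those which are known, and it gives a positive lower
bound because $\sum_p p^{-2}<1/2$.

The sections are arranged in the following way. In Section \ref{prelim}, we recall
semigroup polynomials, their necklace coordinates and gluings. In Section
\ref{variance}, we compute the variances of Ap\'ery sets. The multiplicity formula
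is established in Section \ref{main}, subject to one lemma. Section \ref{proofs}
contains the application to the conjecture and the proof of that lemma. In the
last section, we classify the semigroups in question by labelled trees and read
off their depth and height.

\section{The polynomial and the necklace coordinates of a numerical semigroup}
\label{prelim}

This section collects known material; see \cite{CGM,CGHM,De,AGO}. We include the
short proofs.

Let $\N=\{0,1,2,\dots\}$. A {\it numerical semigroup} is a submonoid $S$ of $\N$
with finite complement. The elements of the complement are its {\it gaps}. We
denote by $X(S)$ the set of minimal generators of $S$. It is finite, and its
greatest common divisor is $1$. Put
$$H_S(t)=\sum_{s\in S}t^s,\qquad P_S(t)=(1-t)H_S(t).$$
Then $P_S$ is a monic integer polynomial with $P_S(0)=P_S(1)=1$, and it is constant
only for $S=\N$. We regard $H_S$ as a rational function, whose only pole in
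$\mathbb C$ is $t=1$.

For $0\ne j\in S$, the {\it Ap\'ery set} $\Ap(S,j)$ consists of the least element
of $S$ in each residue class modulo $j$. Every element of $S$ is uniquely $w+nj$
with $w\in\Ap(S,j)$ and $n\in\N$. Hence
\begin{equation}\label{apery}
\sum_{w\in\Ap(S,j)}t^w=(1-t^j)H_S(t)=(1+t+\cdots+t^{j-1})P_S(t).
\end{equation}

\begin{df}
Let $m_S(k)$ be the multiplicity of $\Phi_k$ in $P_S$, and put
$$Z(S)=\{k\,:\,m_S(k)>0\}.$$

{\rm (a)} $S$ is {\em cyclotomic} if every root of $P_S$ is a root of unity. In this
case $\lcm Z(S)$ is the {\em depth} of $S$, and $\max_k m_S(k)$ is its {\em height}.

{\rm (b)} $S$ is a {\em complete intersection} if the kernel of
$$\mathbb Q\,[\,y_x:x\in X(S)\,]\to\mathbb Q[t],\quad y_x\mapsto t^x,$$
can be generated by $|X(S)|-1$ elements.
\end{df}

Note that $1\notin Z(S)$. The semigroup $\N$ has depth $1$ and height $0$.

A {\it necklace vector} is a real sequence ${\bf x}=({\bf x}(k))_{k\ge1}$. Its
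{\it ghost components} are
$$\varphi_j({\bf x})=\sum_{k|j}k\,{\bf x}(k),\qquad j\ge1$$
(\cite{MR,DS}). There is a unique integer necklace vector ${\bf e}_S$ with
\begin{equation}\label{euler}
H_S(t)=\prod_{j\ge1}(1-t^j)^{{\bf e}_S(j)} .
\end{equation}
Its entries are called the {\it cyclotomic exponents} of $S$.

\begin{lem}\label{exponents}
{\rm (a)} ${\bf e}_S(j)=0$ if $j$ is a gap, and ${\bf e}_S(x)=-1$ if $x\in X(S)$.

{\rm (b)} Let $S\ne\N$ be cyclotomic. Then ${\bf e}_S$ has finite support, and
\begin{equation}\label{mult}
m_S(k)=\sum_{k|j}{\bf e}_S(j)\quad\text{ for }k>1 .
\end{equation}
Every element of the support divides some $k$ with $m_S(k)={\bf e}_S(k)>0$. In
particular, every minimal generator divides the depth.
\end{lem}

\noindent{\bf Proof.}
(a) By Eq. \eqref{euler}, the coefficient of $t^j$ in $\log H_S$ is
$-\varphi_j({\bf e}_S)/j$. Expanding the logarithm in powers of $H_S-1$, we see that
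this coefficient is $0$ for a gap and $1$ for a minimal generator. All divisors of
a gap, and all proper divisors of a minimal generator, are gaps. The assertion
follows by induction on $j$.

(b) The support is finite because $\Phi_k=\prod_{j|k}(1-t^j)^{\mu(k/j)}$ for $k>1$.
Comparing orders of vanishing in Eq. \eqref{euler} gives Eq. \eqref{mult}. Given $j$
in the support, let $k$ be its largest multiple in the support. Then $k>1$, since
$1$ is a gap. Hence $m_S(k)={\bf e}_S(k)\ne0$.
\qed

\begin{df}\label{def gluing}
Let $S_1,\dots,S_c$ be numerical semigroups. Let $a_1,\dots,a_c>1$ be pairwise
coprime integers such that every element of $X(S_i)$ divides $a_i$. Put
$d=a_1\cdots a_c$ and $b_i=d/a_i$. We define
$$(S_1,a_1)*\cdots*(S_c,a_c)=b_1S_1+\cdots+b_cS_c .$$
\end{df}

For $c\ge2$ this is an iterated gluing in the sense of \cite{De}, in which all the
new relations have the same degree $d$. We shall use the following remark. If $a>1$
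is a common multiple of the minimal generators of a numerical semigroup, then none
of them equals $a$. Indeed, one minimal generator cannot divide another, and a sole
minimal generator equals $1$.

\begin{lem}\label{gluing}
Let $S=(S_1,a_1)*\cdots*(S_c,a_c)$. Then $S$ is a numerical semigroup with the
following properties.
\begin{enumerate}
\item
$X(S)$ is the disjoint union of the sets $b_iX(S_i)$.
\item
If all $S_i$ are complete intersections, then so is $S$.
\item
Let $k>1$ divide $d$, and put $k_i=\gcd(k,a_i)$. Then
\begin{equation}\label{recursion}
m_S(k)+1=\sum_{i\,:\,k_i>1}\bigl(m_{S_i}(k_i)+1\bigr).
\end{equation}
\item
$S$ is cyclotomic of depth dividing $d$ if and only if every $S_i$ is cyclotomic of
depth dividing $a_i$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.}
Since $a_i\in S_i$, the elements of $S$ are the numbers
\begin{equation}\label{normal form}
nd+b_1w_1+\cdots+b_cw_c,\qquad n\in\N,\quad w_i\in\Ap(S_i,a_i).
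\end{equation}
By the Chinese remainder theorem, the sums $\sum b_iw_i$ represent each class
modulo $d$ exactly once. So $S$ is a numerical semigroup, and the expression
\eqref{normal form} is unique. With Eq. \eqref{apery} this gives
\begin{equation}\label{product}
P_S(t)=Q(t)\prod_{i=1}^cP_{S_i}(t^{b_i}),\qquad
Q(t)=\frac{(1-t)(1-t^d)^{c-1}}{\prod_{i}(1-t^{b_i})}.
\end{equation}
Taking all $S_i$ equal to $\N$ shows that $Q$ is a polynomial. Its roots are $d$-th
roots of unity.

(1) The union generates $S$. Let $x\in X(S_i)$, so that $b_ix<d$, and suppose that
$b_ix=\sum_j b_js_j$ with $s_j\in S_j$. For $j\ne i$, reduction modulo $a_j$ shows
that $a_j|s_j$. Then $d$ divides $b_js_j$, which forces $s_j=0$. Hence $b_ix$ is a
minimal generator of $S$ and does not lie in $b_jS_j$.

(2) Write $\mathbb Q[S_i]\subseteq\mathbb Q[t_i]$, and let $R$ be the quotient of
$\bigotimes_i\mathbb Q[S_i]$ by the $c-1$ elements $t_1^{a_1}-t_i^{a_i}$, $i\ge2$. It
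is spanned by the monomials $t_1^{na_1}\prod_i t_i^{w_i}$, with $n,w_i$ as in
\eqref{normal form}. The homomorphism $t_i\mapsto t^{b_i}$ sends them bijectively to
the monomial basis of $\mathbb Q[S]$. Thus $R\cong\mathbb Q[S]$, and
$\sum_i(|X(S_i)|-1)+c-1=|X(S)|-1$ relations suffice.

(3) Let $\zeta$ have order $k$. Then $\zeta^{b_i}$ has order $k_i$. So $Q$ vanishes
at $\zeta$ to the order
$$c-1-\#\{i:k_i=1\}=\#\{i:k_i>1\}-1,$$
and $P_{S_i}(t^{b_i})$ to the order $m_{S_i}(k_i)$. Now use Eq. \eqref{product} and
$m_{S_i}(1)=0$.

(4) The roots of $P_{S_i}(t^{b_i})$ are all $d$-th roots of unity if and only if
those of $P_{S_i}$ are all $a_i$-th roots of unity. Apply Eq. \eqref{product} again.
\qed

\section{The necklace vector associated with the Ap\'ery sets}\label{variance}

We now attach a second necklace vector to $S$. Unlike ${\bf e}_S$, it has no
negative entries.

\begin{df}
Given a numerical semigroup $S$, put ${\bf z}_S(1)=0$ and
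$${\bf z}_S(k)=\frac{12}{k}\sum_{\zeta}|H_S(\zeta)|^2\quad\text{ for }k>1 .$$
Here, $\zeta$ ranges over the primitive $k$-th roots of unity.
\end{df}

Since $\Phi_k$ is irreducible over $\mathbb Q$, for $k>1$ we have
\begin{equation}\label{zero}
{\bf z}_S(k)=0\iff k\in Z(S).
\end{equation}

\begin{prop}\label{ghost}
For every numerical semigroup $S$ there is a constant $C_S$ such that
$$\varphi_j({\bf z}_S)=j^2+C_S\quad\text{ for all }0\ne j\in S .$$
\end{prop}

\noindent{\bf Proof.}
Let $A(t)$ be the polynomial \eqref{apery}, and let $V$ be the variance of the
uniform distribution on $\Ap(S,j)$. We compute $V$ in two ways.

First, $V$ is the second derivative of $\log A(e^u)$ at $u=0$. The uniform
distribution on $\{0,\dots,j-1\}$ has variance $(j^2-1)/12$. So the last expression
in Eq. \eqref{apery} gives
$$V=\frac{j^2-1}{12}+\kappa,\qquad
\kappa=\frac{d^2}{du^2}\log P_S(e^u)\Big|_{u=0}.$$
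The number $\kappa$ is defined because $P_S(1)=1$, and it does not depend on $j$.

Second, let $w(r)\in\Ap(S,j)$ be the representative of $r\in\mathbb Z/j\mathbb Z$.
Suppose that $\zeta^j=1$ and $\zeta\ne1$. Then $H_S$ is regular at $\zeta$, and
differentiating $A=(1-t^j)H_S$ yields
$$\frac1j\sum_{r}w(r)\,\zeta^r=\frac1j\sum_r w(r)\,\zeta^{w(r)}
=\frac{\zeta A'(\zeta)}{j}=-H_S(\zeta).$$
These are the nonconstant Fourier coefficients of the function $w$. By Parseval's
identity,
$$12V=12\sum_{\zeta^j=1,\ \zeta\ne1}|H_S(\zeta)|^2=\varphi_j({\bf z}_S).$$
Thus $C_S=12\kappa-1$ has the required property.
\qed

\begin{exm}{\rm
Let $S=\langle2,3\rangle$, so that $P_S=1-t+t^2$. Then $\kappa=2$ and $C_S=23$.
In agreement with this, $\varphi_2({\bf z}_S)=12\,H_S(-1)^2=27$.
}\end{exm}

\begin{rem}{\rm
Both computations have well-known relatives. Power sums over Ap\'ery sets are
expressed through the gaps in \cite{Tu} and \cite{Mo}, and the quadratic case
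corresponds to the formula of Garvan, Kim and Stanton for the size of a core
partition (\cite{GKS}). The sum of the values $H_S(\zeta)$ themselves is used in
\cite{Ad} to compute the genus of a quotient of $S$.
}\end{rem}

\section{Multiplicities of cyclotomic factors}\label{main}

In this section, $S$ is an arbitrary numerical semigroup.

\begin{lem}\label{key}
Let $d>1$ be an integer such that $d/p\in S$ for every prime $p$ dividing $d$. Join
two distinct prime divisors $p,q$ of $d$ if $d/(pq)\in S$, and assume that the
resulting graph is connected. Then ${\bf z}_S(d)>d/2$. In particular, $m_S(d)=0$.
\end{lem}

We postpone the proof to Section \ref{proof of key}.

\begin{df}
Let $d>1$ be a common multiple of the elements of $X(S)$. We denote by $\Gamma_d(S)$
the graph on $X(S)$ in which distinct $x,y$ are adjacent if $\lcm(x,y)\ne d$, or
equivalently, if $\gcd(d/x,d/y)>1$.
\end{df}

\begin{thm}\label{main theorem}
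Let $S$ be a numerical semigroup and $d>1$ a common multiple of its minimal
generators. Let $X_1,\dots,X_c$ be the connected components of $\Gamma_d(S)$. Then
$$m_S(d)=c-1 .$$
Furthermore, $S=(S_1,a_1)*\cdots*(S_c,a_c)$, where
$$a_1\cdots a_c=d,\qquad X_i=\frac d{a_i}X(S_i),\qquad m_{S_i}(a_i)=0 .$$
\end{thm}

\noindent{\bf Proof.}
Every prime $p$ dividing $d$ divides $d/x$ for some $x\in X(S)$, because some
minimal generator is prime to $p$. Also recall that $d/x>1$ for all $x\in X(S)$.

\vskip 2mm
{\it Step 1}: Suppose that $c=1$. If $p$ divides $d/x$, then $d/p$ is a multiple of
$x$ and lies in $S$. In the same way, two distinct primes dividing the same $d/x$ are
joined in the graph of Lemma \ref{key}. If $x$ and $y$ are adjacent in $\Gamma_d(S)$,
then $d/x$ and $d/y$ have a prime factor in common. Hence the graph of Lemma
\ref{key} is connected, and $m_S(d)=0$.

\vskip 2mm
{\it Step 2}: In general, let $\Pi_i$ be the set of primes dividing $d/x$ for some
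$x\in X_i$. These sets are nonempty and pairwise disjoint, and they cover the prime
divisors of $d$. Let $a_i$ be the largest divisor of $d$ whose prime factors lie in
$\Pi_i$, and put $b_i=d/a_i$. Then the $a_i$ are pairwise coprime, exceed $1$, and
have product $d$.

For $x\in X_i$ the number $d/x$ divides $a_i$. So $x/b_i$ is an integer dividing
$a_i$. For each $p\in\Pi_i$ there is a minimal generator prime to $p$, and it belongs
to $X_i$. Therefore the integers $x/b_i$, $x\in X_i$, have no common factor. They
generate a numerical semigroup $S_i$, and they do so minimally since
$X_i\subseteq X(S)$. Thus
$$S=(S_1,a_1)*\cdots*(S_c,a_c).$$

Since $a_i/(x/b_i)=d/x$, the graph $\Gamma_{a_i}(S_i)$ is isomorphic to the component
$X_i$. Step 1 gives $m_{S_i}(a_i)=0$. Finally, Eq. \eqref{recursion} with $k=d$ reads
$m_S(d)+1=c$.
\qed

\begin{exm}\hfill
{\rm

(a) For $S=\langle6,10,15\rangle$ the graph $\Gamma_{30}(S)$ has no edges. So
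$m_S(30)=2$.

(b) For $S=\langle4,6,9\rangle$ the graph $\Gamma_{36}(S)$ is a path. So $m_S(36)=0$.

(c) A root of unity of arbitrary order does not force a gluing. The semigroup
$\langle8,9,\dots,15\rangle$ has polynomial $1-t+t^8$, which is divisible by $\Phi_6$.
But its generators cannot be divided into two sets each having a common factor, as
$8$, $11$ and $13$ show.
}\end{exm}

\section{The conjecture of Ciolan, Garc\'ia-S\'anchez and Moree and proof of the lemma}
\label{proofs}

\subsection{The conjecture}
The statement proposed in \cite[Conjecture 1]{CGM} is the following.

\vskip 2mm
\noindent{\bf Conjecture}:
{\it Every cyclotomic numerical semigroup is a complete intersection.}

\begin{thm}\label{depth}
Let $S$ be cyclotomic of depth $d$, and assume that $\Phi_d$ divides $P_S$. Put
$c=m_S(d)+1\ge2$. Then
$$S=(S_1,a_1)*\cdots*(S_c,a_c),\qquad a_1\cdots a_c=d,$$
where each $S_i$ is cyclotomic, has fewer minimal generators than $S$, and satisfies
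\begin{equation}\label{hereditary}
Z(S_i)=\{k\in Z(S)\,:\,k|a_i\},\qquad a_i\notin Z(S_i).
\end{equation}
\end{thm}

\noindent{\bf Proof.}
We have $d>1$ and $S\ne\N$, because $d\in Z(S)$. By Lemma \ref{exponents}, every
minimal generator divides $d$. So Theorem \ref{main theorem} gives the decomposition,
with $a_i\notin Z(S_i)$. By Lemma \ref{gluing} (1) and (4), $S_i$ has fewer minimal
generators than $S$ and is cyclotomic of depth dividing $a_i$. For a divisor $k>1$ of
$a_i$, Eq. \eqref{recursion} becomes $m_S(k)=m_{S_i}(k)$. This proves
Eq. \eqref{hereditary}.
\qed

\vskip 2mm
Call a set of positive integers {\it lcm-closed} if it contains the least common
multiple of any two of its elements.

\begin{thm}\label{conjecture}
Let $S$ be a cyclotomic numerical semigroup such that $Z(S)$ is lcm-closed. Then $S$
is a complete intersection.
\end{thm}

\noindent{\bf Proof.}
We use induction on $|X(S)|$, the case $S=\N$ being trivial. If $S\ne\N$, then $Z(S)$
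is finite, nonempty and lcm-closed, so it contains the depth. Hence Theorem
\ref{depth} applies. By Eq. \eqref{hereditary}, every $Z(S_i)$ is again lcm-closed.
Thus every $S_i$ is a complete intersection, and so is $S$ by Lemma \ref{gluing} (2).
\qed

\vskip 2mm
The following variant should be compared with the results of \cite{CGHM}, where the
ordering hypothesis covers negative exponents at non-generators as well.

\begin{cor}
Let $S$ be cyclotomic, and assume that the integers $j$ with ${\bf e}_S(j)>0$ are
totally ordered by divisibility. Then $S$ is a complete intersection.
\end{cor}

\noindent{\bf Proof.}
Let $S\ne\N$, and let $d$ be the largest $j$ with ${\bf e}_S(j)>0$. By Lemma
\ref{exponents}, the support of ${\bf e}_S$ consists of divisors of $d$, and
$m_S(d)>0$. So $d$ is the depth, and Theorem \ref{depth} applies. By
Eq. \eqref{hereditary} and Lemma \ref{exponents}, the support of ${\bf e}_{S_i}$
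consists of proper divisors of $a_i$; this is also clear if $S_i=\N$. Now
Eq. \eqref{product} says that
$$H_S(t)=(1-t^d)^{c-1}\prod_iH_{S_i}(t^{b_i}).$$
A proper divisor of $d$ is divisible by at most one $b_i$. Hence
${\bf e}_{S_i}(j)={\bf e}_S(b_ij)$ for all proper divisors $j$ of $a_i$. Thus $S_i$
inherits the hypothesis, and we conclude by induction and Lemma \ref{gluing} (2).
\qed

\begin{rem}\label{limit}{\rm
Suppose that the conjecture is false, and let $S$ be a counterexample with the least
number of generators. By Theorem \ref{main theorem}, Eq. \eqref{product} and Lemma
\ref{gluing}, no element of $Z(S)$ is divisible by all minimal generators of $S$. We
have not been able to exclude this situation.

Nor can Theorem \ref{depth} simply be iterated. Let $T$ be any cyclotomic semigroup,
let $a>1$ be a multiple of its depth, and let $b>1$ be prime to $a$. By Lemma
\ref{gluing}, $(T,a)*(\N,b)$ satisfies the hypothesis of Theorem \ref{depth}, whether
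or not $T$ does.
}\end{rem}

\subsection{Proof of Lemma \ref{key}}\label{proof of key}
The argument is that of Hunter and Worsley (\cite{Hu,Wo}), applied to the divisors of
$d$ with the weights $k\,{\bf z}_S(k)$. We abbreviate $\varphi_j({\bf z}_S)$ to
$\varphi_j$.

Since the graph is connected, we can list the prime divisors of $d$ as
$p_1,\dots,p_r$ so that each $p_i$ with $i\ge2$ is joined to some
$q_i\in\{p_1,\dots,p_{i-1}\}$. Let $k$ be a proper divisor of $d$, and let $i$ be the
least index such that $k$ divides $d/p_i$. If $i\ge2$, then $k$ does not divide
$d/q_i$, and hence does not divide $d/(p_iq_i)$. All weights are nonnegative, so
\begin{equation}\label{tree inequality}
\varphi_d-d\,{\bf z}_S(d)=\sum_{k|d,\ k<d}k\,{\bf z}_S(k)\;\le\;
\varphi_{d/p_1}+\sum_{i=2}^r\bigl(\varphi_{d/p_i}-\varphi_{d/(p_iq_i)}\bigr).
\end{equation}
Every index of $\varphi$ in Eq. \eqref{tree inequality} belongs to $S$. We substitute
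the values given by Proposition \ref{ghost}. The constant $C_S$ cancels, and we obtain
$$d\,{\bf z}_S(d)\;\ge\;
d^2\left(1-\sum_{i=1}^r\frac1{p_i^2}+\sum_{i=2}^r\frac1{p_i^2q_i^2}\right).$$
On the other hand,
$$\sum_{p\text{ prime}}\frac1{p^2}
<\frac14+\sum_{n\ge1}\frac1{(2n+1)^2-1}=\frac14+\frac14 .$$
Therefore ${\bf z}_S(d)>d/2$, and $m_S(d)=0$ by Eq. \eqref{zero}.
\qed

\section{Classification by depth and height}

We finish by listing the semigroups of Theorem \ref{conjecture}. Within this class,
the list answers the classification problem of \cite{CGM}.

\begin{df}
Consider a finite rooted tree with positive integer labels on its edges. For a vertex
$v$, let $d_v$ be the product of the labels of the edges from $v$ to its children, so
that $d_v=1$ for a leaf. The tree is {\em admissible} if
\begin{enumerate}
\item
no vertex has exactly one child,
\item
the labels of the edges from a vertex to its children are pairwise coprime, and
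\item
for each vertex $v$ other than the root, the label of the edge entering $v$ is a
multiple of $d_v$ different from $d_v$.
\end{enumerate}
We write $d(\tau)$ for the value of $d_v$ at the root of $\tau$.
\end{df}

For the tree $\tau$ with one vertex, which counts as a leaf, put $S(\tau)=\N$.
Otherwise let $\tau_1,\dots,\tau_c$ be the subtrees at the children of the root,
attached by edges with labels $a_1,\dots,a_c$. Put
$$S(\tau)=(S(\tau_1),a_1)*\cdots*(S(\tau_c),a_c).$$
This is well defined, and
\begin{equation}\label{lcm of generators}
\lcm X(S(\tau))=d(\tau).
\end{equation}
Indeed, by induction and condition (3), the requirements of Definition
\ref{def gluing} are met. By Lemma \ref{gluing} (1), all minimal generators divide
$d(\tau)$, and their least common multiple is divisible by
$\lcm(b_1,b_2)=d(\tau)$.

\begin{thm}\label{classification}
The map $\tau\mapsto S(\tau)$ is a bijection from the isomorphism classes of admissible
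trees onto the cyclotomic numerical semigroups $S$ for which $Z(S)$ is lcm-closed. If
$\tau$ has $\ell$ leaves, then $S(\tau)$ has $\ell$ minimal generators, depth $d(\tau)$
and height $\ell-1$.
\end{thm}

\noindent{\bf Proof.}
Each part of the proof is an induction, starting from the tree with one vertex.

Let $S=S(\tau)$, $S_i=S(\tau_i)$ and $d=d(\tau)$. By Lemma \ref{gluing}, $S$ has $\ell$
minimal generators and is cyclotomic of depth dividing $d$. By Eq. \eqref{recursion},
$Z(S)$ is the union of the sets $Z(S_i)$ and of
$$\{k\,:\,k|d,\ \gcd(k,a_i)>1\text{ for at least two indices }i\}.$$
This union is lcm-closed and contains $d$. As $k_i$ runs over the divisors of $a_i$
greater than $1$, the maximum of $m_{S_i}(k_i)+1$ is the number of leaves of $\tau_i$.
The $k_i$ can be chosen independently, so Eq. \eqref{recursion} shows that the height
is $\ell-1$.

Next, we show that $S$ determines $\tau$. It determines $d$ by
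Eq. \eqref{lcm of generators}. The least common multiple of two elements of $b_iX(S_i)$
divides $b_i\,d(\tau_i)<d$. That of elements from two different such sets is $d$. So
these sets are the components of $\Gamma_d(S)$. Taking greatest common divisors, we
recover the $b_i$. They determine the $a_i$ and the $S_i$, and hence the $\tau_i$.

Finally, let $S\ne\N$ be cyclotomic with $Z(S)$ lcm-closed, and decompose it by Theorem
\ref{depth}. By Eq. \eqref{hereditary} and induction, $S_i=S(\tau_i)$ for admissible
trees $\tau_i$. By Eq. \eqref{lcm of generators}, $d(\tau_i)$ divides $a_i$. The two
numbers are different, because $d(\tau_i)$ is either $1$ or an element of $Z(S_i)$,
while $a_i$ is neither. Joining the $\tau_i$ to a new root by edges labelled $a_i$, we
get an admissible tree $\tau$ with $S(\tau)=S$.
\qed

\begin{exm}{\rm
The semigroup $(\langle2,3\rangle,12)*(\N,5)=\langle10,12,15\rangle$ comes from a tree
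with three leaves. Eq. \eqref{recursion} gives
$$P_S=\Phi_6\,\Phi_{10}\,\Phi_{15}\,\Phi_{20}\,\Phi_{30}^2\,\Phi_{60}.$$
So the depth is $60$ and the height is $2$.
}\end{exm}

\begin{cor}
Let $d>1$ and $h\ge1$.

{\rm (a)} There is a cyclotomic semigroup $S$ of depth $d$ and height $h$ with $Z(S)$
lcm-closed if and only if $d$ has at least $h+1$ distinct prime factors.

{\rm (b)} The cyclotomic semigroups of depth $d$ and height $h$ whose polynomial is
divisible by $\Phi_d^h$ are exactly the semigroups
$$\langle d/a_1,\dots,d/a_{h+1}\rangle,$$
where $d=a_1\cdots a_{h+1}$ is a factorization into pairwise coprime integers greater
than $1$.
\end{cor}

\noindent{\bf Proof.}
(a) In an admissible tree, the label of the edge entering a leaf exceeds $1$ and divides
every label on the path to the root. Hence the labels at distinct leaves are pairwise
coprime divisors of $d(\tau)$. This proves necessity. For sufficiency, take a root with
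$h+1$ leaves as its children.

(b) These semigroups come from the trees just described, and they have the stated
properties by Theorem \ref{classification} and Eq. \eqref{recursion}. Conversely, let $S$
have these properties. Theorem \ref{depth} decomposes it with $c=h+1$. If some $S_i$ were
different from $\N$, we could choose $k\in Z(S_i)$, and Eq. \eqref{recursion} would give
$m_S(kb_i)\ge h+1$. This exceeds the height. So all $S_i$ are equal to $\N$.
\qed

\begin{thebibliography}{99}

\bibitem{Ad} A. Adeniran et al., {\it On the genus of a quotient of a numerical
semigroup}, Semigroup Forum {\bf 98} (2019), 690--700.

\bibitem{AGO} A. Assi, P. A. Garc\'ia-S\'anchez and I. Ojeda, {\it Frobenius vectors,
Hilbert series and gluings of affine semigroups}, J. Commut. Algebra {\bf 7} (2015),
317--335.

\bibitem{BHM} A. Borz\`i, A. Herrera-Poyatos and P. Moree, {\it Cyclotomic numerical
semigroup polynomials with at most two irreducible factors}, Semigroup Forum {\bf 103}
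(2021), 812--828.

\bibitem{CGHM} A. Ciolan, P. A. Garc\'ia-S\'anchez, A. Herrera-Poyatos and P. Moree,
{\it Cyclotomic exponent sequences of numerical semigroups}, Discrete Math. {\bf 345}
(2022), 112820.

\bibitem{CGM} E.-A. Ciolan, P. A. Garc\'ia-S\'anchez and P. Moree, {\it Cyclotomic
numerical semigroups}, SIAM J. Discrete Math. {\bf 30} (2016), 650--668.

\bibitem{De} C. Delorme, {\it Sous-mono\"ides d'intersection compl\`ete de $\N$}, Ann.
Sci. \'Ecole Norm. Sup. (4) {\bf 9} (1976), 145--154.

\bibitem{DS} A. Dress and C. Siebeneicher, {\it The Burnside ring of the infinite cyclic
group and its relations to the necklace algebra, $\lambda$-rings, and the universal ring
of Witt vectors}, Adv. Math. {\bf 78} (1989), 1--41.

\bibitem{GKS} F. Garvan, D. Kim and D. Stanton, {\it Cranks and $t$-cores}, Invent. Math.
{\bf 101} (1990), 1--17.

\bibitem{Hu} D. Hunter, {\it An upper bound for the probability of a union}, J. Appl.
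Probab. {\bf 13} (1976), 597--603.

\bibitem{MR} N. Metropolis and G.-C. Rota, {\it Witt vectors and the algebra of
necklaces}, Adv. Math. {\bf 50} (1983), 95--125.

\bibitem{Mo} P. Moree, {\it Numerical semigroups, cyclotomic polynomials, and Bernoulli
numbers}, Amer. Math. Monthly {\bf 121} (2014), 890--902.

\bibitem{Tu} H. J. H. Tuenter, {\it The Frobenius problem, sums of powers of integers, and
recurrences for the Bernoulli numbers}, J. Number Theory {\bf 117} (2006), 376--386.

\bibitem{Wo} K. J. Worsley, {\it An improved Bonferroni inequality and applications},
Biometrika {\bf 69} (1982), 297--302.

\bibitem{X} Y. Xing, {\it Cyclotomic numerical semigroups with four minimal generators},
preprint (2026), arXiv:2611.41226.

\bibitem{Four} {\it Cyclotomic numerical semigroups of embedding dimension four are
complete intersections}, preprint (2026), arXiv:2612.07434.

\end{thebibliography}
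\end{document}
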